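\documentclass{ws-ijmpa}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\pro}{\partial}
\newcommand{\w}{\wedge}
\newcommand{\hR}{{\hat R}}
\newcommand{\cD}{{\cal D}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\vol}{{\rm vol}}
\begin{document}

\title{TORSION DYNAMICS OF LORENTZ GAUGE GRAVITY WITH A TOPOLOGICAL PHASE ON AN ARBITRARY BACKGROUND}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The $R^2$-type Lorentz gauge gravity which reduces to the Gauss--Bonnet term at zero torsion has been reported to propagate six torsion modes, including spin two, in constant curvature space-time. We study the whole three-parameter model on an arbitrary background metric, without expanding in the curvature. The linearized torsion has no local degrees of freedom unless the background curvature obeys the Plebanski simplicity constraint. Where the Gauss--Bonnet density is non-zero, this constraint means that space-time is a hypersurface of a flat five-dimensional space. On every such background we reduce the non-degenerate model to one scalar equation. In (anti-)de Sitter space the exact spectrum has at most two scalars, and the reported spin two and spin one modes are absent. With the metric kept fixed and generic couplings, the non-linear theory has twelve degrees of freedom, so that the topological phase is strongly coupled.
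\end{abstract}

\ccode{PACS numbers: 04.50.Kd, 04.60.-m, 11.30.Cp}

\section{Introduction}

When gravity is treated as a gauge theory of the Lorentz or Poincare group,\cite{uti} the torsion can become a propagating field. Cho, Pak and Park\cite{cpp} proposed an $R^2$-type model in which every metric is a solution as long as the torsion vanishes. The model has three couplings $\alpha,\beta,\gamma$. Expanding in a constant background curvature, they concluded that the torsion is dynamical only for $\beta=0$, $\gamma=-3\alpha$, and that it then has six modes with spins $(2;1;0;0)$. Pak, Kim and Tsukioka\cite{pkt} asked whether this dynamics depends on the background metric. They studied a flat metric with constant torsion and reported a spin one mode at the same couplings. Since the topological phase does not select a metric, a full answer has to cover arbitrary backgrounds.

The particle content of torsion theories has been classified extensively in flat space-time,\cite{svn,lin,barker} and massive models with an Einstein term have been studied on Einstein manifolds.\cite{nair} Closest to our subject is the hook field of Curtright.\cite{curt} In four-dimensional (anti-)de Sitter space its partially massless version is known to be dual to a shift-symmetric scalar,\cite{hint} and we will recover this duality as a special case. To our knowledge the model of Ref.~\refcite{cpp} has not been analyzed on general backgrounds, nor beyond the linear approximation.

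In this paper we obtain the following results.
\begin{enumerate}
\item For all couplings, the linearized torsion has no local degrees of freedom on an analytic background violating the condition $\hR_{ab}\w\hR_{cd}\propto\epsilon_{abcd}$. The Schwarzschild and Kerr metrics are examples.
\item Suppose that the Gauss--Bonnet density of the background is non-zero and $\alpha(\alpha-2\beta)\gamma\neq0$. Then local degrees of freedom exist if and only if the metric has embedding class one. They are described by one scalar equation. It is of fourth order in general, and of second order on all these backgrounds only for $\beta=\alpha$, $\gamma=-\alpha/3$.
\item In (anti-)de Sitter space there are at most two scalars, for all couplings. This corrects the main conclusion of Ref.~\refcite{cpp}. The background of Ref.~\refcite{pkt} carries no waves at all.
\item For generic couplings, including those of Ref.~\refcite{cpp}, the non-linear theory on any fixed analytic metric has twelve degrees of freedom.
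\end{enumerate}

Section 2 rewrites the model as a theory of a vector-valued two-form. Section 3 derives the constraint on the background, and Section 4 solves the equations where it holds. Section 5 treats constant curvature and cosmological metrics. Section 6 deals with the non-linear theory, and Section 7 discusses what remains open.

\section{The model as a theory of a vector-valued two-form}

We use $\eta_{ab}={\rm diag}(-+++)$, $\epsilon_{0123}=1$ and $\vol=e^0\w e^1\w e^2\w e^3$. The Lorentz connection is $\omega^{ab}=\hat\omega^{ab}+K^{ab}$, where $\hat\omega$ is the Levi-Civita connection and $K$ is the contortion. The exterior covariant derivatives of $\omega$ and $\hat\omega$ are $D$ and $\nabla$. Their curvatures are $R^{ab}=\frac12R_{cd}{}^{ab}e^c\w e^d$ and $\hR^{ab}$. The torsion $T^a=K^a{}_b\w e^b$ is related to $K$ by a linear bijection.

The Lagrangian of Ref.~\refcite{cpp} is
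\bea
{\cal L}=-\frac14\Big[&&I_{BL}+\alpha\big(R_{abcd}R^{abcd}-R_{abcd}R^{cdab}\big)\nn\\
&&-4\beta\big(R_{ab}R^{ab}-R_{ab}R^{ba}\big)+6\gamma A_{abcd}A^{abcd}\Big], \label{L}
\eea
where $A_{abcd}=R_{[abcd]}$. The term $I_{BL}=R_{abcd}R^{cdab}-4R_{ab}R^{ba}+R^2$ is the Euler density of $\omega$. It is locally a total derivative, and we drop it.

We identify a vector-valued one-form $\Pi^a=\Pi^a{}_be^b$ with the tensor $\Pi_{ab}$, and write $\langle\Pi,H\rangle=\Pi_{ab}H^{ab}$, $|H|^2=\langle H,H\rangle$. To a tensor $H$ we assign the vector-valued three-form $\star H$ defined by $\Pi_a\w\star H^a=\langle\Pi,H\rangle\vol$ for all $\Pi$. The field strength of the model is the tensor $H$ which measures the failure of the cyclic identity,
\be
\star H^a=R^a{}_b\w e^b=\nabla T^a+K^a{}_b\w T^b,\qquad H^{ab}=-\frac12\epsilon^{bcdf}R_{cd}{}^a{}_f. \label{H}
\ee

To express (\ref{L}) through $H$, consider the tensors
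\be
Y_{abcd}(X)=\epsilon_{abed}X^e{}_c-\epsilon_{abec}X^e{}_d .
\ee
For $R=Y(X)$ one finds $H^{ab}=2X^{ba}+\eta^{ab}\tr X$, which determines $X$. Counting components, $36=20+16$, we see that every curvature is uniquely the sum of some $Y(X)$ and a tensor with the Riemann symmetries. The Schouten identity gives $Y_{abcd}+Y_{cdab}=\epsilon_{abcd}\tr X$. Hence $A_{abcd}=\frac12\epsilon_{abcd}\tr X$, and the part of the curvature which is odd under exchange of the pairs is $Y(X_0)$, with $X_0$ the traceless part of $X$. Contracting the $\epsilon$-tensors we get
\be
Y(X_0)^2=-8|X_0|^2,\qquad A^2=-6(\tr X)^2,\qquad R_{[ab]}R^{[ab]}=-4X_{[ab]}X^{[ab]} .
\ee
The bracket in (\ref{L}) equals $I_{BL}+2\alpha Y(X_0)^2-8\beta R_{[ab]}R^{[ab]}+6\gamma A^2$. Therefore
\be
{\cal L}=\alpha|H_S|^2+(\alpha-2\beta)|H_A|^2+\gamma|H_T|^2\equiv\langle H,MH\rangle, \label{LM}
\ee
where $H_S,H_A,H_T$ are the symmetric traceless, antisymmetric and pure trace parts of $H$. We normalize the action as $S=\frac12\int\langle H,MH\rangle\vol$ and define
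\be
\Pi=MH .
\ee

The operator $M$ is invertible when $\alpha(\alpha-2\beta)\gamma\neq0$. In that case
\be
\langle\Pi,M^{-1}\Pi\rangle=c_1\Pi_{ab}\Pi^{ab}+c_2(\tr\Pi)^2+c_3\big(\Pi_{ab}\Pi^{ba}-(\tr\Pi)^2\big), \label{Minv}
\ee
with
\be
c_1=\frac{\alpha-\beta}{\alpha(\alpha-2\beta)},\qquad c_1+c_2=\frac{\alpha+3\gamma}{4\alpha\gamma},\qquad c_1+c_3=\frac1\alpha . \label{c}
\ee

\section{Equations of motion and the constraint on the background}

The tensor $H$ vanishes at $T=0$ for every vielbein. Vielbein fluctuations therefore drop out of the quadratic action, and the linear theory is the same whether or not the metric is varied. On an arbitrary background its equations are
\be
\star H^a=\nabla T^a,\qquad \Pi=MH,\qquad \nabla\Pi^a=0. \label{eom}
\ee
The symplectic form on a hypersurface $\Sigma$ is
\be
\Omega(T_1,T_2)=\int_\Sigma\big(\Pi_{1a}\w T_2^a-\Pi_{2a}\w T_1^a\big), \label{Om}
\ee
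so $\Pi$ is the momentum conjugate to the torsion.

All our statements are local, and the regions considered are contractible. One degree of freedom means two free functions of three variables in the general analytic solution modulo gauge transformations. We say that a region has \emph{no local degrees of freedom} if $\Omega$ vanishes identically on the solutions whose data on $\Sigma$ have compact support in it.

One conclusion holds on every background. Let the lowest discontinuous normal derivative of $\Pi^a$ jump by $J^a$ across a wave front with normal covector $\zeta$. Then (\ref{eom}) gives $\zeta\w J^a=0$, so $J^a=v^a\zeta$. The polarization is carried by a vector $v^a$, and cannot have helicity $\pm2$.

Applying $\nabla$ to the last equation in (\ref{eom}) we obtain the algebraic constraint
\be
\hR^a{}_b\w\Pi^b=0, \label{int}
\ee
which is familiar from the theory of Codazzi tensors.\cite{codazzi} Its strength depends on whether the matrix $\hR^a{}_b(u,u')$ is invertible for some pair of vectors $u,u'$.

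The determinant of this matrix is proportional to the square of $q(u,u',u,u')$, where $q_{abcd}=\epsilon^{efgh}\hR_{abef}\hR_{cdgh}$. The tensor $q$ is the sum of a four-form and a tensor with the Riemann symmetries, and the latter is determined by the values $q(u,u',u,u')$. So the matrix is singular for all $u,u'$ if and only if $q$ is a four-form. By the pair symmetry of $\hR_{abcd}$ this is the condition
\be
\hR_{ab}\w\hR_{cd}=-\frac{{\cal G}}{24}\,\epsilon_{abcd}\,\vol . \label{simple}
\ee
The coefficient follows by contraction with $\epsilon^{abcd}$, and ${\cal G}$ is the Gauss--Bonnet density of the background. Eq.~(\ref{simple}) is the Plebanski simplicity constraint, imposed here on the curvature.

Suppose that (\ref{simple}) fails at some point. The two-planes on which $\hR$ is invertible then form an open dense set. Choose coordinates $(t,x,y,z)$ such that $\Sigma=\{t=0\}$ is spacelike and $\hR_{xy}=\hR(\pro_x,\pro_y)$ is invertible throughout the chart. For $s=t,z$ the $(xys)$ component of (\ref{int}) gives
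\be
\Pi_s=-\hR_{xy}^{-1}\big(\hR_{ys}\Pi_x+\hR_{sx}\Pi_y\big).
\ee
Substitute this into the components $\nabla_s\Pi_x=\nabla_x\Pi_s$ and $\nabla_s\Pi_y=\nabla_y\Pi_s$ of (\ref{eom}). For the eight functions $u=(\Pi_x,\Pi_y)$ we obtain two linear systems,
\be
\pro_su=A_s\pro_xu+B_s\pro_yu+C_su,\qquad s=t,z, \label{two}
\ee
with matrix coefficients built from the metric. The Taylor series of $\Pi$ is thus fixed by the values of $u$ on the two-surface $t=z=0$. In particular, $\Pi$ contains no free function of three variables.

Now let the metric be analytic. Holmgren's theorem\cite{john} states that a $C^1$ solution of a linear first order system with analytic coefficients vanishes near a non-characteristic analytic hypersurface on which it vanishes. The surfaces $s={\rm const}$ are non-characteristic for (\ref{two}). Assume that $u|_\Sigma$ has non-empty compact support in the chart, and take a point of the support where $z$ is minimal. The system with $s=z$ forces $u|_\Sigma=0$ near that point, which is a contradiction. So $u|_\Sigma=0$, and the system with $s=t$ gives $\Pi=0$ near $\Sigma$. Hence $\Omega$ vanishes on all localized solutions. The form of $M$ has not been used.

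For a generic metric and invertible $M$ we can say more, and analyticity is not needed. The bilinear form $\Pi^a\w\hR_{ab}\w\Pi'^b$ on the sixteen-dimensional space of $\Pi$ is symmetric. Its kernel contains $\Pi^a=e^a$ by the cyclic identity. To see that its rank is generically fifteen, one example suffices.

Take first $\hR_{ab}=\mu_{ab}e^a\w e^b$ (no sum) with generic $\mu_{ab}=\mu_{ba}$. Eq.~(\ref{int}) becomes $\mu_{ab}\Pi^b{}_c=\mu_{ac}\Pi^c{}_b$ for distinct $a,b,c$. The kernel consists of the diagonal $\Pi$, and the rank is twelve. Now add small non-zero components $\hR_{0123}=r_1$, $\hR_{0231}=r_2$, $\hR_{0312}=r_3$ with $r_1+r_2+r_3=0$. On diagonal $\Pi$ they give a $4\times4$ matrix with eigenvalues $0,2r_1,2r_2,2r_3$, which raises the rank to fifteen.

Where the rank is fifteen, (\ref{int}) gives $\Pi^a=fe^a$, and $\nabla\Pi^a=0$ makes $f$ constant. Moreover, the image of $h\mapsto\hR^a{}_b\w h^b$ consists of all three-forms $J^a$ with $e_a\w J^a=0$. Let $T'$ be any vector-valued two-form with $e_a\w T'^a=d\psi$. It is parametrized by an arbitrary two-form $\psi$ and twenty further arbitrary functions. Since $e_a\w\nabla T'^a=-dd\psi=0$, there is a unique traceless $h$ with $\hR^a{}_b\w h^b=\nabla T'^a$. Then
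\be
\delta T^a=T'^a-\nabla h^a \label{gengauge}
\ee
leaves $H$ unchanged and is a local gauge symmetry. Conversely, if $\nabla T=0$, then $e_a\w T^a$ is closed, and $T$ has the form (\ref{gengauge}) with $h=0$. We have shown the following.

\medskip
\noindent{\bf Result 1.} \emph{Near a point of an analytic background where (\ref{simple}) fails, the linearized torsion has no local degrees of freedom, for all $\alpha,\beta,\gamma$. For a generic smooth metric and invertible $M$, a solution is fixed up to gauge transformations by the single constant $f$.}
\medskip

As an example, take a Ricci-flat metric. Its curvature operator on bivectors commutes with the Hodge star, so (\ref{simple}) says that the square of this operator is a multiple of the identity. On self-dual bivectors the operator is the traceless complex $3\times3$ Weyl matrix $Q$. Three square roots of one non-zero number cannot add up to zero, so $Q^2=0$. Result 1 therefore applies to all analytic vacuum metrics of Petrov types I, II, D and III.

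\section{Propagating torsion and embedding class one}

Let (\ref{simple}) hold in a region where ${\cal G}\neq0$. We use the known solution of the simplicity constraint.\cite{pleb} If real two-forms satisfy $B_{ab}\w B_{cd}=\epsilon_{abcd}V$ with a nowhere vanishing four-form $V$, then locally there is a coframe $W^a$ such that either $B_{ab}=\pm W_a\w W_b$ or $B_{ab}=\pm\frac12\epsilon_{abcd}W^c\w W^d$.

For $B=\hR$ the second case is impossible. Indeed, with $e^b=E^b{}_fW^f$ the identity $\hR_{ab}\w e^b=0$ would give $E^b{}_f=\delta^b_f\,\tr E$, that is, $E=0$. In the first case the same identity gives $W_b\w e^b=0$. Thus
\be
\hR^{ab}=\nu\,W^a\w W^b,\qquad \nu=\pm1,\qquad W_{ab}=W_{ba},\qquad \det W\neq0 . \label{gauss}
\ee

This is the Gauss equation, and the Codazzi equation follows from it, as in the theorem of Thomas.\cite{thomas} To see this, put $\Theta^a=\nabla W^a$. The second Bianchi identity reads $\Theta^a\w W^b=\Theta^b\w W^a$. Contracting with the frame dual to $W^b$ we get $\Theta^a=\tau\w W^a$ for some one-form $\tau$. Substituting back gives $\tau=0$, so $\nabla W^a=0$.

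On pairs consisting of a vector-valued form $X^a$ and a scalar form $x$ of the same degree, define
\be
\cD(X^a,x)=\big(\nabla X^a+W^a\w x,\;\; dx-\nu W_a\w X^a\big).
\ee
The Gauss and Codazzi equations give $\cD^2=0$, so the Poincare lemma holds for $\cD$. This connection preserves the product $(X,x)\cdot(X',x')=X_a\w X'^a+\nu\,x\w x'$. The pair $(e^a,0)$ is $\cD$-closed, and its potential is an isometric immersion into a flat five-dimensional space. Conversely, the Gauss equation of any such hypersurface implies (\ref{simple}). So for ${\cal G}\neq0$, condition (\ref{simple}) is equivalent to embedding class one.

We now solve (\ref{eom}) in three steps.

\emph{The momentum.} Eq.~(\ref{int}) reads $W^a\w(W_b\w\Pi^b)=0$. Since $W^a$ is a coframe, $W_b\w\Pi^b=0$. Hence $(\Pi^a,0)$ is $\cD$-closed, and equals $\cD\Xi$ for some $\Xi=(\xi^a,\phi)$. The scalar component of this equation gives $\xi^a=\nu(W^{-1})^{ab}\pro_b\phi$. The general solution of $\nabla\Pi^a=0$ is therefore
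\be
\Pi^a=(P\phi)^a\equiv\nu\,\nabla\big((W^{-1})^{ab}\pro_b\phi\big)+\phi\,W^a \label{P}
\ee
with an arbitrary function $\phi$. The kernel of $P$ corresponds to the parallel sections of $\cD$ and is five-dimensional. For symmetric $\Pi$ this is the classical description of Codazzi tensors on a hypersurface.\cite{dt} Here $\Pi$ need not be symmetric.

\emph{Existence of the torsion.} Given $J=\star H$, define a three-form $j$ by $W^a\w j=-\nabla J^a$. Then the vector component of $\cD(J,j)$ vanishes. For compactly supported $\phi$,
\be
\int\langle P\phi,H\rangle\vol=\int\cD\Xi\cdot(J,j)=-\int\Xi\cdot\cD(J,j).
\ee
So $\cD(J,j)=0$ if and only if $P^\dagger H=0$, where $P^\dagger$ is the formal adjoint of $P$.

If $J=\nabla T$, then $(J,j)=\cD(T,0)$ is closed. Conversely, if $(J,j)$ is closed, it equals $\cD(T',t')$. We can remove $t'$ by adding $\cD(h,0)=(\nabla h,-\nu W_a\w h^a)$, because $W_a\w h^a$ is an arbitrary two-form. Thus $\nabla T=\star H$ is solvable exactly when $P^\dagger H=0$.

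\emph{Gauge freedom.} If $\nabla T=0$, then $\hR^a{}_b\w T^b=0$, so $W_b\w T^b=0$ and $(T,0)=\cD(h,h')$. We remove the one-form $h'$ by adding $\cD(\xi,0)$ with a suitable $\xi^a$. Hence the solutions with $H=0$ are exactly
\be
\delta T^a=\nabla h^a,\qquad W_a\w h^a=0 . \label{gauge}
\ee
The condition on $h$ is algebraic and leaves ten arbitrary functions. So (\ref{gauge}) is a local gauge symmetry.

For invertible $M$, these steps identify the solutions of (\ref{eom}) modulo (\ref{gauge}) with the solutions of
\be
P^\dagger M^{-1}P\phi=0 \label{scalar}
\ee
modulo $\ker P$. This equation follows from the action
\be
S_\phi=-\frac12\int\langle P\phi,M^{-1}P\phi\rangle\vol . \label{dual}
\ee
The symplectic potentials of $S$ and $S_\phi$ are $-\Pi_a\w\delta T^a$ and $-\delta\Xi\cdot(J,j)$. They differ by $\delta\big(\Xi\cdot(J,j)\big)-d\big(\Xi\cdot(\delta T,0)\big)$. The two actions thus have the same symplectic form, including its sign, and ghosts can be read off from $S_\phi$.

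The principal symbol of $P$ is $\nu v_a\zeta_b$ with $v=W^{-1}\zeta$. By (\ref{Minv}), the fourth order symbol of (\ref{scalar}) is
\be
p(\zeta)=c_1\,\zeta^2v^2+c_2\,(\zeta\cdot v)^2 . \label{symbol}
\ee
Suppose that $p$ vanishes identically at a point. If $c_1=0$, then $c_2=0$. If $c_1\neq0$, the irreducible quadratic form $\zeta^2$ must divide $\zeta\cdot v$. Then $W\propto\eta$ and $c_1+c_2=0$. On an open set, $W\propto\eta$ means constant curvature, which is treated in Section 5.

It remains to consider $c_1=c_2=0$, that is, $\beta=\alpha$ and $\gamma=-\alpha/3$. We use the identity
\be
\big((\tr\Pi)^2-\Pi_{ab}\Pi^{ba}\big)\vol=\frac12\epsilon_{abcd}\Pi^a\w\Pi^b\w e^c\w e^d .
\ee
Insert $\Pi^a=\nabla\xi^a+\phi W^a$ in the first factor. The term with $\nabla\xi^a$ is exact, since $\nabla\Pi=\nabla e=0$. Hence, up to a total derivative,
\be
(\tr\Pi)^2-\Pi_{ab}\Pi^{ba}\simeq\phi\,\big(\eta^{ab}\tr W-W^{ab}\big)\Pi_{ab}. \label{parts}
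\ee
The tensor in brackets is divergence-free by the Codazzi equation. The scalar curvature is $\hR=\nu[(\tr W)^2-\tr W^2]$. With $c_3=1/\alpha$ we find
\be
S_\phi=\frac{\nu}{2\alpha}\int\big(-Z^{ab}\pro_a\phi\,\pro_b\phi+\hR\,\phi^2\big)\vol,\qquad
Z^{ab}=(W^{-1})^{ab}\,\tr W-\eta^{ab}. \label{second}
\ee
The tensor $Z$ cannot vanish, since $W=\eta\,\tr W$ implies $W=0$.

For an analytic metric, the Cauchy--Kovalevskaya theorem now gives four free functions in the fourth order case and two in the second order case.

\medskip
\noindent{\bf Result 2.} \emph{Let ${\cal G}\neq0$ and let $M$ be invertible. Condition (\ref{simple}) holds in a region if and only if the metric there has embedding class one. The linearized model is then equivalent to the scalar theory (\ref{dual}). It has one degree of freedom if $\beta=\alpha$ and $\gamma=-\alpha/3$, or if the curvature is constant and $\gamma=-\alpha/3$. In all other cases it has two at generic points.}

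\section{Constant curvature and cosmological backgrounds}

Let $\hR^{ab}=k\,e^a\w e^b$ with $k\neq0$, so that $W=\sqrt{|k|}\,\eta$. We now allow $M$ to be singular, since the three steps of Section 4 did not involve $M$. After a constant rescaling of $\phi$,
\be
\Pi_{ab}=\nabla_a\nabla_b\phi+k\,\eta_{ab}\phi,\qquad \sigma\equiv\tr\Pi=(\Box+4k)\phi ,
\ee
and the gauge parameter in (\ref{gauge}) is an arbitrary symmetric tensor $h_{ab}$.

If $\alpha=0$, the symmetric tensor $\Pi=MH$ is a pure trace. It is then a constant multiple of $\eta$, and there are no local degrees of freedom.

Let $\alpha\neq0$. Then $H_A=0$, unless $\alpha=2\beta$. In the latter case $H_A$ is pure gauge. Indeed, $\delta T=\nabla h$ with antisymmetric $h$ gives
\be
\star\,\delta H^a=k\,e^a\w e_b\w h^b, \label{anti}
\ee
which is an arbitrary shift of $H_A$. So in both cases we can write
\be
H_{ab}=\frac1\alpha\big(\Pi_{ab}-\sigma\eta_{ab}\big)+\chi\,\eta_{ab},
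\ee
where the first term is divergence-free. The remaining conditions are $\sigma=\gamma\,\tr H$ and $P^\dagger H=\nabla_a\nabla_bH^{ab}+k\,\tr H=0$. They read
\be
(\alpha+3\gamma)\,\sigma=4\alpha\gamma\,\chi,\qquad (\Box+4k)\chi=\frac{3k}{\alpha}\,\sigma . \label{system}
\ee

By (\ref{parts}), $\sigma^2-\Pi_{ab}\Pi^{ab}\simeq3k\phi\sigma$, and the Lagrangian of (\ref{dual}) becomes
\be
\frac{3k}{2\alpha}\,\phi\sigma-\frac{\alpha+3\gamma}{8\alpha\gamma}\,\sigma^2 .
\ee
For $\gamma=-\alpha/3$ this describes one scalar with $(\Box+4k)\phi=0$.

For other $\gamma$ we replace the last term by $-\chi\sigma+2\alpha\gamma\chi^2/(\alpha+3\gamma)$, which reproduces (\ref{system}). This form also covers $\gamma=0$, where $\chi$ is the multiplier enforcing $\sigma=0$. In terms of $\phi_1=\phi-\alpha\chi/3k$ the action is diagonal,
\be
S_\phi=\int\Big[\frac{3k}{2\alpha}\,\phi_1(\Box+4k)\phi_1-\frac{\alpha}{6k}\,\chi\Big(\Box+\frac{4\alpha k}{\alpha+3\gamma}\Big)\chi\Big]\vol .
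\ee

\medskip
\noindent{\bf Result 3.} \emph{In (anti-)de Sitter space the linear spectrum does not depend on $\beta$. It is empty for $\alpha=0$. For $\alpha\neq0$ and $\gamma=-\alpha/3$ it is one scalar with $m^2=-4k$, whose kinetic term is positive if $\alpha k>0$. Otherwise it consists of two scalars with $m^2=-4k$ and $m^2=-4\alpha k/(\alpha+3\gamma)$, exactly one of which is a ghost.}
\medskip

The single scalar is the (anti-)de Sitter galileon, the known dual of the partially massless hook field.\cite{hint} The couplings $\beta=0$, $\gamma=-3\alpha$ are not special. They give two scalars with $m^2=-4k$ and $m^2=k/2$. Two scalars of opposite sign were also found in Ref.~\refcite{cpp}, but the other four modes reported there are absent.

This can be checked independently of our solution. The $U(1)$ and $\chi$ symmetries of Ref.~\refcite{cpp} are the pure trace and the transverse traceless cases of (\ref{gauge}). A spatial transverse traceless $h$ shifts the spin two component of the contortion by the curl of $h$, with arbitrary time dependence. That component therefore cannot obey a wave equation. In addition, the gauge conditions of Ref.~\refcite{cpp} rely on the transformation $\delta K=-\nabla\Lambda$ at fixed vielbein. This is the case of antisymmetric $h$, and by (\ref{anti}) it is a symmetry only if $k(\alpha-2\beta)=0$.

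A spin one mode does exist in exactly flat space-time. There (\ref{int}) is empty, $\Pi^a=d\xi^a$ with an arbitrary vector $\xi^a$, and for invertible $M$ the dual Lagrangian is
\be
-\frac{c_1}{4}(\pro_a\xi_b-\pro_b\xi_a)^2-\frac{c_1+c_2}{2}(\pro_a\xi^a)^2 .
\ee
For $c_1(c_1+c_2)\neq0$ it has four degrees of freedom. Any non-zero $k$ forces $\xi_a$ to be a gradient and removes the two transverse ones.

Finally, consider a Friedmann metric with scale factor $a$ and spatial curvature $\kappa$. Assume that $\ddot a$ and $k_s=(\dot a^2+\kappa)/a^2$ are non-zero. Then (\ref{gauss}) holds with
\be
W^a{}_b=\sqrt{|k_s|}\;{\rm diag}(r,1,1,1),\qquad r=\frac{\ddot a}{a\,k_s} .
\ee
For $\beta=0$, $\gamma=-3\alpha$, Eq.~(\ref{symbol}) gives the squared speed $X$ of the scalar waves through
\be
3(1-X)(r^2-X)-(r-X)^2=0 .
\ee
The left side is negative at $X=1$ if $r\neq1$, and positive for large $X$. So one scalar is superluminal whenever $r\neq1$.

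For the second order theory (\ref{second}) we get $X=r(r+2)/3$. In a spatially flat universe $-r$ is the deceleration parameter. This scalar therefore has a gradient instability during radiation and matter domination.

\section{Constraints of the non-linear theory}

In this section the vielbein is a fixed background, as in Refs.~\refcite{cpp} and \refcite{pkt}. It is known that non-linear terms can change the number of constraints in Poincare gauge theory.\cite{nester} Here the change can be computed exactly.

Assume that $M$ is invertible and $c_1(c_1+c_2)\neq0$. This includes $\beta=0$, $\gamma=-3\alpha$. The full action is equivalent to
\be
S=\int\big(\Pi_a\w\nabla T^a+U\big),\qquad
U=\Pi_a\w K^a{}_b\w K^b{}_c\w e^c-\frac12\langle\Pi,M^{-1}\Pi\rangle\vol .
\ee
Its equations have the form
\be
E^a\equiv\nabla\Pi^a-f^a=0,\qquad E'^a\equiv\nabla T^a-g^a=0, \label{nl}
\ee
where $f$ and $g$ are polynomials in $\Pi$ and $T$, given by the derivatives of $U$.

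Choose a spacelike foliation with $e^0\propto dt$, and let $i,j=1,2,3$. Write
\be
\Pi^a=p^ae^0+\bar\Pi^a,\qquad K^{ab}=\lambda^{ab}e^0+\bar K^{ab},
\ee
where barred forms are spanned by the $e^i$. The spatial torsion $\bar T^a=\bar K^a{}_j\w e^j$ determines $\bar K$ up to a term $\bar K^{0i}=s^i\equiv s_{ij}e^j$ with symmetric $s_{ij}$. Our variables are thus twelve canonical pairs $(\bar\Pi,\bar T)$ and sixteen further components $(\lambda,s,p)$.

The components of (\ref{nl}) containing $dt$ give the time derivatives of $\bar\Pi$ and $\bar T$. The sixteen spatial components are constraints. They equate the derivatives of $U$ with respect to $(\lambda,s,p)$ to expressions containing only $\bar\Pi$, $\bar T$ and their spatial derivatives.

Since $e^0\w e^0=0$, the form $U$ is at most linear in $\lambda$ and has no term containing both $\lambda$ and $p$. By (\ref{Minv}), its part quadratic in $p$ is
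\be
-\frac12\big[(c_1+c_2)(p^0)^2-c_1p^ip^i\big]\vol,
\ee
which is non-degenerate. Its part containing both $\lambda$ and $s$ is
\be
\big(\lambda^i{}_j\,\bar\Pi_0\w s^i+\lambda^0{}_j\,\bar\Pi_i\w s^i\big)\w e^0\w e^j\equiv(\lambda\cdot Cs)\,\vol ,
\ee
where the $6\times6$ matrix $C$ is linear in $\bar\Pi$.

If $C$ is invertible, the constraints can be solved in sequence, and each step is a linear algebraic problem. The $\lambda$-equation fixes $s$, the $p$-equation then fixes $p$, and the $s$-equation fixes $\lambda$. The Jacobian of the constraints with respect to $(\lambda,s,p)$ is invertible for the same reason.

Let us show that $\det C$ is not identically zero. The equation $Cs=0$ means
\be
\bar\Pi_i\w s^i=0,\qquad \bar\Pi_0\w(s^i\w e^j-s^j\w e^i)=0 .
\ee
Take $\bar\Pi_i=u_ie^i$ (no sum) with distinct $u_i$, and $\bar\Pi_0=e^1+e^2+e^3$. The first equation gives $(u_i-u_j)s_{ij}=0$, so $s$ is diagonal. The second gives $s_{ii}+s_{jj}=0$ for all $i\neq j$, so $s=0$. Hence $\det C\neq0$ on an open dense set of values of $\bar\Pi$.

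No further constraints arise on this set. The forms $\nabla E=\hR\w\Pi-\nabla f$ and $\nabla E'=\hR\w T-\nabla g$ contain only first derivatives of the fields. Consider the forty equations obtained by setting to zero the $dt$ components of $E$, $E'$, $\nabla E$ and $\nabla E'$. Since the Jacobian above is invertible, they can be solved for the time derivatives of all forty fields. For an analytic metric and analytic data, the Cauchy--Kovalevskaya theorem gives a unique local solution. The equations imply that the spatial components of $E$ and $E'$ are covariantly constant in time, so the constraints are preserved.

\medskip
\noindent{\bf Result 4.} \emph{Let $M$ be invertible, $\beta\neq\alpha$ and $\gamma\neq-\alpha/3$, and fix any analytic metric. Arbitrary analytic data $(\bar\Pi,\bar T)$ with $\det C(\bar\Pi)\neq0$ determine a unique local analytic solution. The non-linear theory thus has twelve degrees of freedom and no gauge symmetry on an open dense set of data.}
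\medskip

The condition $\det C\neq0$ is unaffected by rescaling $\bar\Pi$, but it fails at $\Pi=0$. The topological phase therefore lies on the locus where the constraints change rank. The linear theory sees at most two of the twelve degrees of freedom on the backgrounds of Results 1 and 2, and four in flat space-time. In this sense the phase is strongly coupled.

The background studied in Ref.~\refcite{pkt} lies on the same locus, and its linear equations can be treated exactly for all couplings. It is given by $e^a=dx^a$, $\omega^{0i}=0$ and $\omega^{ij}=m\,\epsilon^{ijl}e^l$ with constant $m\neq0$. Then $R^{ij}=-m^2e^i\w e^j$, $H=0$, and $T^i\w e^i=-6m\,e^1\w e^2\w e^3$.

Varying $\omega$ in (\ref{LM}) gives $DB^{ab}=0$, where $B^{ab}=\Pi^a\w e^b-\Pi^b\w e^a$. Since $\Pi=0$ in the background, the linearized equation has the same form with the background derivative $D$. The components of $D^2B=0$ are
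\be
e^0\w e^j\w(e^l\w\Pi^l)=0,\qquad e^i\w e^j\w(e^l\w\Pi^l)=0 .
\ee
So $e^l\w\Pi^l=0$, and $\Pi^l$ has no $dt$ component.

The $dt$ component of $DB^{ij}=0$ then gives $\pro_tB^{ij}=0$. The map $\Pi^l\mapsto B^{ij}$ is injective on spatial forms, so $\pro_t\Pi^l=0$. Put $\pi=\pro_t\Pi^0$. The time derivative of $DB^{0i}=0$ is
\be
d\pi\w e^i=\pi\w T^i .
\ee
Multiplying by $e^i$ and summing shows that $\pi$ has no $dt$ component. The $dt$ component of the equation then gives $\pro_t\pi=0$.

Thus $\pro_t^2\Pi=0$ for every linearized solution. All modes of non-zero frequency have $\Pi=0$, and the symplectic form vanishes on them. This background carries no waves, and in particular no spin one wave.

\section{Discussion}

We have answered the question of background dependence raised in Ref.~\refcite{pkt}. For non-degenerate couplings and non-zero Gauss--Bonnet density, the linearized torsion is dynamical exactly on the space-times of embedding class one. These include the (anti-)de Sitter and Friedmann metrics, and on all of them the torsion is dual to a scalar field. On a generic metric it has no local dynamics, and on no metric do its wave fronts carry helicity two. The equality between the number of torsion modes and the number of metric components proposed in Ref.~\refcite{cpp} therefore does not hold.

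Some cases remain open. We have not determined the spectrum on non-flat backgrounds with $\hR_{ab}\w\hR_{cd}=0$, such as type N vacua and the Einstein static universe. For them only the bound on the helicity is proved. We have treated singular $M$ in Results 1 and 3, but not on general backgrounds of class one. Result 4 excludes the couplings $\beta=\alpha$ and $\gamma=-\alpha/3$, and it does not count the degrees of freedom when the metric is varied in the non-linear theory.

We make no claim about the quantum effective action, but the results restrict how it can be computed. A one-loop calculation in constant curvature has to fix the symmetry (\ref{gauge}), which differs from the set of symmetries fixed in Ref.~\refcite{cpp}. For the couplings of Result 4 this symmetry does not survive in the non-linear theory. Any derivation of induced Einstein gravity from the topological phase will have to take this into account.

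\end{document}
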